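\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ncal}{\mathcal N}
\newcommand{\vcal}{\mathcal V}
\newcommand{\wcal}{\mathcal W}
\newcommand{\qcal}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\numberwithin{equation}{section}

\title{Number variance of random zeros in arbitrary sets}
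\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the common zeros of $m$ independent Gaussian holomorphic sections of the $N$-th power of a positive line bundle over a compact K\"ahler $m$-fold. We show that for every Borel set $U$, the variance of the number of zeros in $U$, divided by $N^{m-1/2}$, converges to a universal multiple of the perimeter of $U$, finite or not. In every codimension, finite perimeter is necessary and sufficient for the volume variance asymptotics of Shiffman and Zelditch, and for $\mathcal C^2$ boundaries the relative error is $O(1/N)$. For sets of finite perimeter we prove normal approximation at the rate $N^{-(2m-1)/4}$, which is optimal for the number of zeros. For arbitrary sets, which may vary with $N$, the number of zeros is asymptotically normal if and only if its variance tends to infinity.
\end{abstract}

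\maketitle
\tableofcontents

\section{Introduction}

We study how the fluctuations of the number of random zeros in a set depend on the geometry of the set. The simplest example is the $\mathrm{SU}(2)$ polynomial $\sum_j c_j\binom Nj^{1/2}z^j$, with independent standard complex Gaussian coefficients. The expected number of its zeros in a Borel set $U\subset\C\mathbb P^1$ is proportional to the area of $U$, however irregular $U$ may be. The variance is more sensitive. Forrester and Honner \cite{FH} predicted, and Shiffman and Zelditch \cite{SZ0} proved, that for piecewise $\mathcal C^2$ domains without cusps it is asymptotic to
$$\frac{\zeta(3/2)}{8\pi^{3/2}}\,\sqrt N\ \mathrm{Length}(\partial U).$$
We shall determine exactly which sets obey this law, in all dimensions.

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $M$ of dimension $m$, with K\"ahler form $\om=\frac i2\Theta_h$. The $L^2$ inner product defined by $h^N$ and $\om^m/m!$ induces a standard complex Gaussian measure on $H^0(M,L^N)$. For $1\le k\le m$, let $Z$ be the common zero set of $k$ independent random sections $s_1,\dots,s_k$, and put
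$$\vcal^U_{N,k}=\vol_{2m-2k}(Z\cap U),\qquad \ncal^U_N=\vcal^U_{N,m}.$$
Thus $\ncal_N^U$ counts the common zeros of $m$ sections in $U$. Shiffman and Zelditch proved that if $U$ is a domain with piecewise $\mathcal C^2$ boundary and no cusps, then
\begin{equation}\label{SZ}
\var(\vcal^U_{N,k})=N^{2k-m-1/2}\big[\nu_{mk}\vol_{2m-1}(\partial U)+O(N^{-1/2+\ep})\big]
\end{equation}
with universal constants $\nu_{mk}>0$. The case $k=1$, where $\nu_{m1}=\frac18\pi^{m-5/2}\zeta(m+\frac12)$, is in \cite{SZ0}, and the general case is \cite[Theorem~1.4]{SZ1}.

The {\it perimeter\/} of a Borel set $U\subset M$ is
$$\per(U)=\sup\Big\{\int_U\operatorname{div}X\,d\vol:\ X\text{ a smooth vector field},\ |X|\le1\Big\}\in[0,\infty].$$
It equals $\vol_{2m-1}(\partial U)$ for Lipschitz domains, and it vanishes only if $U$ or its complement is a null set. Our first result needs no hypothesis on $U$.

\begin{theo}\label{number}
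For every Borel set $U\subset M$,
$$\lim_{N\to\infty}N^{-m+1/2}\,\var(\ncal^U_N)=\nu_{mm}\per(U)\in[0,\infty].$$
\end{theo}

For volumes we obtain the optimal hypothesis in \eqref{SZ}, and a smaller remainder.

\begin{theo}\label{volume}
Let $1\le k\le m$ and let $U\subset M$ be a Borel set. Then $\var(\vcal^U_{N,k})=O(N^{2k-m-1/2})$ if and only if $\per(U)<\infty$. In that case
$$\var(\vcal^U_{N,k})=N^{2k-m-1/2}\big[\nu_{mk}\per(U)+o(1)\big].$$
If $U$ is a domain with $\mathcal C^2$ boundary, the term $o(1)$ is $O(N^{-1})$.
\end{theo}

We can also give the order of the number variance when the perimeter is infinite. Let $G_r$ be the geodesic flow on the unit tangent bundle $SM$, and let $d\xi=d\vol(x)\,d\theta$ be the Liouville measure, where $d\theta$ has mass one on each fiber. Regarding functions on $M$ as functions on $SM$, we set
$$D_U(r)=\int_{SM}|\chi_U\circ G_r-\chi_U|\,d\xi,\qquad D_U^*(r)=\sup_{0\le r'\le r}D_U(r').$$

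\begin{theo}\label{uniform}
There are constants $C$ and $N_0$, depending only on $(M,L,h)$, such that for all $N\ge N_0$ and all Borel sets $U$,
$$C^{-1}N^mD_U^*(N^{-1/2})\le\var(\ncal^U_N)\le C\,N^mD_U^*(N^{-1/2}).$$
\end{theo}

For instance, a fractal boundary with $D^*_U(r)\asymp r^{2m-\delta}$ gives a variance of order $N^{\delta/2}$.

We turn to asymptotic normality. For smooth statistics in codimension one, it was proved by Sodin and Tsirelson \cite{ST} in model cases and in general in \cite{SZ0,SZ2}. Guo \cite{Gu} recently proved it in all codimensions, for smooth statistics and for weighted volumes in a fixed piecewise $\mathcal C^2$ domain. His theorems give convergence in law, without a rate. Let $\Phi$ be the standard normal distribution function, and write
$$d_K(X)=\sup_t\Big|\Prob\big(X-\E X\le t\sqrt{\var X}\,\big)-\Phi(t)\Big|.$$

\begin{theo}\label{BE}
Let $1\le k\le m$ and $0<\per(U)<\infty$. Then
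$$d_K(\vcal^U_{N,k})=O\big(N^{-(2m-1)/4}\big).$$
For $k=m$ this rate is exact: $d_K(\ncal^U_N)\asymp N^{-(2m-1)/4}$.
\end{theo}

\begin{theo}\label{AN}
Let $U_N$ be any Borel sets with $0<\vol(U_N)<\vol(M)$. The random variables
$$\frac{\ncal_N^{U_N}-\E\,\ncal_N^{U_N}}{\sqrt{\var(\ncal_N^{U_N})}}$$
converge in law to the standard Gaussian if and only if $\var(\ncal_N^{U_N})\to\infty$. In particular, they do so for every fixed Borel set $U$ with $0<\vol(U)<\vol(M)$.
\end{theo}

Two limitations should be noted. When $k<m$ and $\per(U)=\infty$, we prove only that the normalized variance is unbounded, not that it tends to infinity. Also, Theorem \ref{AN} comes with no rate.

Let us compare these results with earlier work on rough sets. For the Gaussian entire function on $\C$, Nazarov and Sodin \cite{NS1,NS2} gave a Fourier formula for the variance. They also proved asymptotic normality for bounded measurable test functions whose variance grows like a power, a class that includes indicator functions. Antezana, Levi, Marzo and Ortega-Cerd\`a \cite{ALMO} obtained the perimeter law for a class of stationary isotropic point processes in Euclidean space, including these planar zeros. They also noted that the upper limit is infinite for sets of infinite perimeter. For determinantal processes, perimeter laws are proved in \cite{LMO,MMO}, and Theorem \ref{AN} is the analogue of the Costin--Lebowitz theorem \cite{CL}. Our setting has neither translation invariance nor a determinantal structure.

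The proofs use the following ideas. The total volume of $Z$ is not random, so the variance is a nonlocal perimeter of the type studied in \cite{BBM,Da}. We compute its kernel from the bipotential of \cite{SZ0,SZ1}. The kernel need not have a fixed sign, so lower bounds require a separate argument, given in Lemma \ref{lower}. For Theorem \ref{BE}, we split the random sections into independent localized pieces and apply Chatterjee's form of Stein's method \cite{Ch}. Theorem \ref{AN} follows the clustering and cumulant scheme of \cite{NS2} (see also \cite{MY,KY}). In several variables the correlation functions may be unbounded, and we obtain their clustering from an $L^2$ extension argument.

\section{Szeg\H o kernels and local moments of the zero set}\label{s-szego}

The symbols $\dist$, $\vol$ and $\per$ always refer to $\om$. We write $d$, $dV$, $B(x,r)$ and $\nabla$ for the distance, volume element, balls and derivatives of the rescaled metric $\om_N=N\om$. Throughout, $N$ is large, and $C,c$ denote positive constants that do not depend on $N$ or on the points and sets involved, unless stated otherwise. We have $V(B(x,r))\le Cr^{2m}$ for all $r$. We work with the random measure
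$$\mu(A)=\mu_N(A)=\int_{Z\cap A}\frac{\om_N^{m-k}}{(m-k)!}=N^{m-k}\,\vcal^A_{N,k},$$
and write $\mu(f)=\int f\,d\mu$.

\subsection{Kernel estimates}
Let $H_N$ be $H^0(M,L^N)$ with the inner product of $L^2(dV)$, and let $\Pi_N$ be the orthogonal projection onto $H_N$. Its kernel is $N^{-m}$ times the Szeg\H o kernel of \cite{SZ0}. Multiplying sections by a constant does not change their zeros, so we take the $s_l$ to be standard Gaussian vectors of $H_N$. Put
$$P_N(x,y)=\frac{|\Pi_N(x,y)|}{\Pi_N(x,x)^{1/2}\,\Pi_N(y,y)^{1/2}},\qquad \La_N=-\log P_N.$$
At each $x\in M$ choose holomorphic coordinates $z$ and a holomorphic frame $e_L$ with $-\log|e_L|_h^2=|z|^2+O(|z|^4)$, locally smoothly in $x$. We call $u=\sqrt N z$ the {\it scaled coordinates\/} at $x$. We use four known facts.

\begin{itemize}
\item[(S1)] $\Pi_N(x,x)=\pi^{-m}+O(1/N)$ in $\mathcal C^\infty(M)$ \cite{Ze}.
\item[(S2)] $|\Pi_N(x,y)|\le Ce^{-c\,d(x,y)}$ \cite{Be,MM}.
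\item[(S3)] For each $b>0$, in scaled coordinates with $|u|+|v|\le b\sqrt{\log N}$,
$$\La_N(u,v)=\tfrac12|u-v|^2+R_N(u,v),\qquad|\nabla^jR_N|\le C_bN^{-1}(1+|u|+|v|)^{10}\quad(j\le4).$$
This follows from the expansion \cite[Theorem~4.1(i)]{SZ0} taken to second order, since the $N^{-1/2}$ term vanishes in these coordinates \cite[Lemma~2.5]{LS}.
\item[(S4)] For each $A$ there is a $b$ such that $\nabla^j(P_N^2)=O(N^{-A})$ for $j\le 4$ and $d(x,y)\ge b\sqrt{\log N}$ \cite[Proposition~4.2]{SZ0}.
\end{itemize}

By Bertini's theorem the divisors of the $s_l$ are almost surely smooth and transverse. The total mass $\mu(M)$ is a topological constant. By \cite[\S2.1]{SZ1} and (S1), the expected current of the common zeros of $l$ sections is $\alpha_N^l$, where
$$\alpha_N=\frac1\pi\om_N+\frac i{2\pi}\ddbar\log\Pi_N(x,x)=\frac1\pi\om_N+O(1/N).$$
In particular, the expected volume measure of this zero set is at most $C\,dV$.

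Let $Y\subset M$ be a closed complex submanifold of codimension $l-1$, transverse to the divisor of $s$. For smooth $g$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\pi\int_{Y\cap\{s=0\}}g\,\om_N^{m-l}=\int_Y\log|s|\ i\ddbar g\wedge\om_N^{m-l}+\int_Yg\,\om_N^{m-l+1}.
\end{equation}

\subsection{Local moments}

\begin{lem}\label{moments}
For every $q\ge1$ and $y\in M$ we have $\|\mu(B(y,3))\|_{L^q}\le C_q$. The same bound holds if all the sections are conditioned to vanish at a given point $x\in M$.
\end{lem}

\begin{proof}
We treat the conditioned case; the other is simpler. The sections remain independent, and their divisors remain almost surely smooth and transverse, since $H_N$ separates points and tangent vectors. The variance of $s_l(z)$ is $\Pi_N(z,z)(1-P_N(x,z)^2)$. By (S1), (S3) and (S4), it lies between $c$ and $C$ for $z\notin B(x,1)$. Hence $\|\log|s_l(z)|\|_{L^q}\le C_q$ for such $z$.

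Let $\mu^l$ be the $\om_N$-volume measure of $Y_l=\{s_1=\dots=s_l=0\}$, with $\mu^0=dV$. Let $3\le R\le3+5m$. For one of the values $R'=R$ or $R'=R+4$, the shell $R'\le d(y,\cdot)\le R'+1$ misses $B(x,1)$. Choose $0\le g\le1$ equal to $1$ on $B(y,R')$ and supported in $B(y,R'+1)$, with $|\nabla^2g|\le C$. Apply \eqref{PL} with $Y=Y_{l-1}$ and $s=s_l$, and use Minkowski's inequality conditionally on $Y_{l-1}$. This gives
$$\|\mu^l(B(y,R))\|_{L^q}\le C_q\,\|\mu^{l-1}(B(y,R+5))\|_{L^q}.$$
The lemma follows after $k$ steps.
\end{proof}

\section{Off-diagonal asymptotics for the covariance}\label{s-pair}

We recall the bipotential formula. Let
$$F(\lambda)=-\frac1{2\pi^2}\int_\lambda^\infty\log(1-e^{-2s})\,ds,\qquad\wcal[\La]=(i\ddbar)_x(i\ddbar)_y\,F(\La(x,y)).$$
Off the diagonal of $M\times M$, the expected current of $Z\times Z$ is the smooth form $\big(\alpha_N(x)\wedge\alpha_N(y)+\wcal[\La_N]\big)^k$. See \cite[Proposition~3.2]{SZ0} for $k=1$ and \cite[\S3]{SZ1} for all $k$. Hence the covariance measure $\E(\mu\otimes\mu)-\E\mu\otimes\E\mu$ has, off the diagonal, a symmetric density $K_N$ given by
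\begin{equation}\label{KN}
K_N\,dV\,dV=\sum_{j=1}^k\binom kj\,\wcal[\La_N]^j\wedge\big(\alpha_N(x)\wedge\alpha_N(y)\big)^{k-j}\wedge\frac{\om_N^{m-k}(x)\wedge\om_N^{m-k}(y)}{(m-k)!^2}.
\end{equation}
Now replace $\La_N$ by $\La_0=\frac12|u-v|^2$, and replace both $\om_N$ and $\pi\alpha_N$ by the Euclidean K\"ahler form of $\C^m$. The resulting density is invariant under translations and unitary maps, so it has the form $\kappa(|u-v|)$.

We need the following estimate, whose error term is integrable across the diagonal.

\begin{prop}\label{pair}
We have $|\kappa(t)|+t|\kappa'(t)|\le Ct^{2-2m}e^{-t}$. Moreover, with $d=d(x,y)>0$,
$$|K_N(x,y)-\kappa(d)|\le CN^{-1}d^{1-2m}(1+d)^{-4}.$$
\end{prop}

\begin{proof}
Since $F''(\lambda)=\pi^{-2}(e^{2\lambda}-1)^{-1}$, the derivatives of $F$ are $O(e^{-2\lambda})$ at infinity. For $j\ge2$, the function $\lambda^{j-1}F^{(j)}(\lambda)$ is analytic at $0$. Hence $\kappa$ and $\kappa'$ are $O(t^Ce^{-t^2})$ at infinity, and near $0$ the coefficients of $\wcal[\La_0]$ at $(0,te_1)$ are $t^{-2}$ times analytic functions of $t^2$. This proves the first bound when $k<m$.

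For $d\ge b\sqrt{\log N}$ with $b$ large, both $K_N$ and $\kappa(d)$ are $O(N^{-m-3})$, by (S4). This suffices because $d\le C\sqrt N$. In the remaining range we use scaled coordinates at $x$, so that $(x,y)=(0,v)$. There $d=|v|(1+O(|v|^2/N))$, and $\om_N$ and $\pi\alpha_N$ differ from the Euclidean form by $O((1+|v|^2)/N)$. For $|v|\ge1$, (S3) gives $\wcal[\La_N]-\wcal[\La_0]=O(N^{-1}|v|^Ce^{-|v|^2})$, which suffices.

Now let $|v|\le1$. In a holomorphic frame, the logarithm of the Szeg\H o kernel has a power series $\sum c_{IJ}u^I\bar v^J$. Therefore
$$2\La_N=\sum c_{IJ}(u^I-v^I)\overline{(u^J-v^J)}.$$
By (S3), it follows that $\La_N=\La_A+R'$, where $\La_A=\frac12|A(u-v)|^2$ for a complex matrix $A=I+O(1/N)$, and
$$|\nabla^jR'(0,v)|\le CN^{-1}|v|^{3-j}\quad(j\le3),\qquad|\nabla^4R'(0,v)|\le CN^{-1}.$$
The coefficients of $\wcal[\La]$ are sums of terms $F^{(r)}(\La)\nabla^{j_1}\La\cdots\nabla^{j_r}\La$ with $j_1+\dots+j_r=4$. For $\La=\La_A$, the terms with $r\ge2$ are $O(|v|^{-2})$. Passing to $\La_N$ changes them by $O(N^{-1}|v|^{-1})$. The term with $r=1$ vanishes for $\La_A$ and is $O(N^{-1}(1+|\log|v||))$ for $\La_N$. Thus
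\begin{equation}\label{WW}
\wcal[\La_N]=\wcal[\La_A]+O(N^{-1}|v|^{-1}),\qquad\wcal[\La_A]=\wcal[\La_0]+O(N^{-1}|v|^{-2}).
\end{equation}
This gives the required estimate for all terms of \eqref{KN} with $j<m$.

It remains to treat $j=k=m$. Write $\wcal[\La_0]^m=q(|u-v|)\,du\,dv$, so that $t^{2m}q(t)$ is analytic in $t^2$ near $0$. By \eqref{WW}, $K_N\to\kappa$ pointwise off the diagonal. The density of $\E(\mu\otimes\mu)$ is nonnegative and has bounded local integrals, by Lemma \ref{moments}. Fatou's lemma then shows that $\kappa$, and hence $q$, is locally integrable on $\C^m$. So the coefficient of $t^{-2m}$ in $q$ vanishes, and $|q|+t|q'|\le Ct^{2-2m}$. This completes the proof of the first bound.

Finally, $\wcal[\La_A]$ is the pullback of $\wcal[\La_0]$ by $A\times A$. By \eqref{WW}, the density of $\wcal[\La_N]^m$ is
$$|\det A|^4q(|Av|)+O(N^{-1}|v|^{1-2m})=q(|v|)+O(N^{-1}|v|^{1-2m}).\qedhere$$
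\end{proof}

Since $\mu(M)$ is constant, the covariance measure has zero marginals. Hence for bounded Borel $f$,
\begin{equation}\label{var}
\var\mu(f)=-\frac12\iint\big(f(x)-f(y)\big)^2K_N(x,y)\,dV(x)\,dV(y).
\end{equation}
On the diagonal, the covariance measure equals $\E\mu=\alpha_N^m$ if $k=m$. It vanishes there if $k<m$, because $\mu$ then has no atoms. Using the zero marginals again and letting $N\to\infty$, we obtain
\begin{equation}\label{sumrule}
\int_{\C^m}\kappa(|v|)\,dv=\begin{cases}-m!/\pi^m,&k=m,\\0,&k<m.\end{cases}
\end{equation}
For $k<m$ and $f\in\mathcal C_c^\infty(\C^m)$ real, the integral $\iint f(u)f(v)\kappa(|u-v|)\,du\,dv$ is a limit of variances. So in this case the Fourier transform $\wh\kappa$ of $\kappa(|v|)$ is nonnegative.

\section{Variance of zeros in a Borel set: Proof of Theorems \ref{number}--\ref{uniform}}\label{s-number}

\subsection{Perimeter and the geodesic flow}
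Let $c_m=\int_{S^{2m-1}}|\theta_1|\,d\theta$. Part (ii) of the next lemma is a form of the theorem of Bourgain--Brezis--Mironescu and D\'avila \cite{BBM,Da}; see \cite{KM} for manifolds. We use \cite{AFP} for the basic theory of functions of bounded variation.

\begin{lem}\label{flow}
Let $U\subset M$ be a Borel set.
\begin{itemize}
\item[(i)] $D_U(tr)\le(1+t)D_U^*(r)$ for all $t,r>0$.
\item[(ii)] $D_U(r)\le c_mr\per(U)$, and $D_U(r)/r\to c_m\per(U)\in[0,\infty]$ as $r\to0$.
\item[(iii)] If $U$ is a domain with $\mathcal C^2$ boundary, then $D_U(r)=c_mr\per(U)+O(r^3)$, with a constant depending on $U$.
\end{itemize}
\end{lem}

\begin{proof}
The flow preserves $d\xi$, so $D_U$ is subadditive. This gives (i).

For smooth $f$ we have $\int|f\circ G_r-f|\,d\xi\le c_mr\int|\operatorname{grad}f|\,d\vol$. Approximating $\chi_U$ in $L^1$ by smooth functions whose total variations tend to $\per(U)$, we obtain the inequality in (ii).

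Suppose that $a=\liminf_{r\to0}D_U(r)/r$ is finite. The quotients $(\chi_U\circ G_r-\chi_U)/r$ converge as distributions on $SM$ to the derivative of $\chi_U$ along the flow. That derivative is therefore a measure of mass at most $a$. Testing it against functions $\langle X(x),\theta\rangle$ shows that $\per(U)<\infty$. Write $D\chi_U=n|D\chi_U|$ with $|n|=1$. The derivative along the flow is then $\langle n,\theta\rangle\,d|D\chi_U|\,d\theta$, which has mass $c_m\per(U)$. So $c_m\per(U)\le a$, proving (ii).

For (iii), let $n$ be the unit normal of $\partial U$. By Santal\'o's formula, the crossings of $\partial U$ by geodesic segments of length $r$ are distributed according to the measure $r\,|\langle n,\theta\rangle|\,d\vol_{2m-1}\,d\theta$. Its mass is $c_mr\per(U)$. If a segment crosses at most once, its number of crossings is $|\chi_U\circ G_r-\chi_U|$, almost everywhere. If it crosses more than once, Rolle's theorem applied to a defining function shows that $|\langle n,\theta\rangle|\le Cr$ at each crossing. Such crossings have measure $O(r^3)$.
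\end{proof}

\subsection{Asymptotics}
In geodesic polar coordinates,
$$d\vol=|S^{2m-1}|\,\mathcal J(x,r,\theta)\,r^{2m-1}\,dr\,d\theta,$$
where we put $\mathcal J=0$ beyond the cut locus. For all $r>0$ we have $0\le\mathcal J\le C$ and $|\mathcal J-1|\le Cr^2$. Insert Proposition \ref{pair} into \eqref{var}, substitute $r=t/\sqrt N$, and bound the errors by Lemma \ref{flow}(i). We obtain, {\it uniformly over all Borel sets $U$},
\begin{equation}\label{master}
N^{-m}\var\mu(U)=\int_0^\infty w(t)\,D_U\Big(\frac t{\sqrt N}\Big)\,dt+O\big(N^{-1}D_U^*(N^{-1/2})\big),
\end{equation}
where $w(t)=-\frac12|S^{2m-1}|\,t^{2m-1}\kappa(t)=O(te^{-t})$. The same computation gives, for each $\ep>0$,
\begin{equation}\label{expo}
\int_{M\sm U}\int_Ue^{-\ep d(x,y)}\,dV\,dV\le C_\ep N^mD_U^*(N^{-1/2}).
\end{equation}

The upper bound in Theorem \ref{uniform} follows from \eqref{master} and Lemma \ref{flow}(i). If $\per(U)<\infty$, then Lemma \ref{flow}(ii) and dominated convergence give
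$$N^{-m+1/2}\var\mu(U)\longrightarrow\per(U)\cdot c_m\int_0^\infty t\,w(t)\,dt.$$
Comparing with \eqref{SZ} for one smooth domain, we find $c_m\int t\,w(t)\,dt=\nu_{mk}$. In particular $\kappa\not\equiv0$. For a $\mathcal C^2$ domain, Lemma \ref{flow}(iii) shows that the error in this limit is $O(1/N)$.

Since $\var(\vcal^U_{N,k})=N^{2k-2m}\var\mu(U)$, only the lower bounds in Theorems \ref{number}--\ref{uniform} remain to be proved.

\subsection{Lower bounds}
For a symmetric kernel $J$ on $M\times M$, put
$$\|J\|=\sup_x\int|J(x,y)|\,d\vol(y),\qquad\qcal_J(f)=\frac12\iint\big(f(x)-f(y)\big)^2J(x,y)\,d\vol\,d\vol.$$
For a radial function $j\in L^1(\C^m)$ and $\tau>0$, put $j_\tau(x,y)=\tau^mj(\sqrt\tau\dist(x,y))$. Then $\|j_\tau\|\le C\|j\|_{L^1}$.

\begin{lem}\label{lower}
Suppose that $a=\int_{\C^m}j>0$. Let $J_N$ be symmetric kernels such that $\|J_N-j_N\|\to0$ and $\qcal_{J_N}(f)\ge0$ for all bounded $f$. Then there are $c>0$ and $N_0$ such that
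$$\qcal_{J_N}(\chi_U)\ge c\,D_U^*(N^{-1/2})$$
for all $N\ge N_0$ and all Borel sets $U$.
\end{lem}

\begin{proof}
Let $Tf(x)=\int J_N(x,y)(f(x)-f(y))\,d\vol(y)$. This is a self-adjoint operator on $L^2(M)$ with $\langle Tf,f\rangle=\qcal_{J_N}(f)\ge0$. By Schur's test, its norm is at most $2\|J_N\|\le C$. Hence $\|Tf\|_2^2\le C\qcal_{J_N}(f)$.

Choose a compactly supported Lipschitz radial function $j'$ so close to $j$ in $L^1$ that, for large $N$,
$$\|J_N-j'_N\|\le\frac a{20},\qquad\Big|\int j'_N(x,y)\,d\vol(y)-a\Big|\le\frac a{20}.$$
Let $f=\chi_U$ and $g(x)=\int j'_N(x,y)f(y)\,d\vol(y)$. Then $|Tf-af+g|\le a/10$ everywhere. Also, $g$ has Lipschitz constant at most $C\sqrt N$, independently of $U$. So there is a $\delta>0$, independent of $U$ and $N$, such that
$$|Tf(x)-Tf(y)|\ge a/2\quad\text{whenever }f(x)\ne f(y)\text{ and }\dist(x,y)\le\delta/\sqrt N.$$
For $r\le\delta/\sqrt N$ it follows that
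$$\frac{a^2}4D_U(r)\le\int_{SM}|Tf\circ G_r-Tf|^2\,d\xi\le4\|Tf\|_2^2\le C\qcal_{J_N}(f).$$
Now apply Lemma \ref{flow}(i).
\end{proof}

Put $W_N=-N^mK_N$ and $j=-\kappa$. By \eqref{var} and Proposition \ref{pair},
$$\qcal_{W_N}(f)=N^{-m}\var\mu_N(f),\qquad\|W_N-j_N\|=O(1/N).$$

\medskip\noindent{\it The case $k=m$.} Here $\int j>0$ by \eqref{sumrule}, so Lemma \ref{lower} applies to $J_N=W_N$. This completes the proof of Theorem \ref{uniform}. If $\per(U)=\infty$, then $\sqrt ND_U^*(N^{-1/2})\to\infty$ by Lemma \ref{flow}(ii). This completes the proof of Theorem \ref{number}, and of Theorem \ref{volume} for $k=m$.

\medskip\noindent{\it The case $k<m$.} Now $\int j=0$, and we first average over the degree. Define
$$\tilde\jmath(t)=\int_1^\infty\tau^{m-1}j(\sqrt\tau\,t)\,d\tau=2t^{-2m}\int_t^\infty j(r)\,r^{2m-1}\,dr.$$
Since $\int j=0$, we have $\tilde\jmath(t)=O(t^{2-2m})$ near $0$, and so $\tilde\jmath\in L^1(\C^m)$. By definition,
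\begin{equation}\label{tele}
\tilde\jmath_N-\tilde\jmath_{N'}=\int_N^{N'}j_\tau\,\frac{d\tau}\tau.
\end{equation}
The same identity holds on $\C^m$. Taking its Fourier transform with $N=1$ and letting $N'\to\infty$, we get
$$\int\tilde\jmath-\wh{\tilde\jmath}(\zeta)=2\int_0^{|\zeta|}\wh\kappa(r)\,\frac{dr}r.$$
We let $|\zeta|\to\infty$. Since $\wh\kappa\ge0$ and $\wh\kappa\not\equiv0$, we conclude that $\int\tilde\jmath>0$.

By both estimates of Proposition \ref{pair}, the kernels $E_n=W_n/n-\int_n^{n+1}j_\tau\,d\tau/\tau$ satisfy $\|E_n\|=O(n^{-2})$. Put $J_N=\tilde\jmath_N+\sum_{n\ge N}E_n$. Then $\|J_N-\tilde\jmath_N\|\to0$, and by \eqref{tele},
$$J_N-J_{N'}=\sum_{N\le n<N'}W_n/n.$$
For fixed bounded $f$ we have $\qcal_{J_{N'}}(f)\to0$ as $N'\to\infty$, because $f\circ G_r\to f$ in $L^2(SM)$ as $r\to0$. Therefore
$$\qcal_{J_N}(f)=\sum_{n\ge N}n^{-m-1}\var\mu_n(f)\ge0,$$
and Lemma \ref{lower} applies. If $\var\mu_n(U)=O(n^{m-1/2})$, it gives $D_U^*(N^{-1/2})=O(N^{-1/2})$. Then $\per(U)<\infty$ by Lemma \ref{flow}(ii). This completes the proof of Theorem \ref{volume}.\qed

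\section{The sharp rate of normal approximation: Proof of Theorem \ref{BE}}\label{s-BE}

\subsection{A bound from Stein's method}
Let $X=X(Y)\in L^4$ be a function of a vector $Y=(Y_1,\dots,Y_n)$ of independent random elements, and let $Y'$ be an independent copy of $Y$. We write $\Delta_jX$ for $X$ minus its value after $Y_j$ is replaced by $Y_j'$. Put
$$a_j=b_{jj}=\|\Delta_jX\|_{L^4},\qquad b_{jl}=\|\Delta_l\Delta_jX\|_{L^4}\quad(l\ne j).$$
The following lemma is a version of the bounds of Chatterjee \cite{Ch}, Lachi\`eze-Rey and Peccati \cite{LP}, and Shao and Zhang \cite{ShZ}. We include a proof of the form we need.

\begin{lem}\label{stein}
There is an absolute constant $C$ such that, if $\var X>0$,
$$d_K(X)\le\frac C{\var X}\Big[\sum_l\Big(\sum_ja_jb_{jl}\Big)^2\Big]^{1/2}.$$
\end{lem}

\begin{proof}
We may assume that $\E X=0$ and $\var X=1$. Put $Y^{[j]}=(Y_1',\dots,Y_j',Y_{j+1},\dots,Y_n)$ and
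$$D_j=\Delta_jX,\qquad\wt D_j=X(Y^{[j-1]})-X(Y^{[j]}).$$
Interchanging $Y_j$ and $Y_j'$ sends $(X,D_j,\wt D_j)$ to $(X-D_j,-D_j,-\wt D_j)$. Since $\sum\wt D_j=X(Y)-X(Y')$, it follows that for Lipschitz $f$,
\begin{equation}\label{cov}
\E[Xf(X)]=\frac12\sum_j\E\big[(f(X)-f(X-D_j))\wt D_j\big].
\end{equation}
Put $T=\frac12\sum D_j\wt D_j$ and $T^*=\sum D_j|\wt D_j|$. Then $\E T=1$ by \eqref{cov}, and $\E T^*=0$ by the interchange.

Let $f$ be the bounded solution of $f'(x)-xf(x)=\mathbf 1_{x\le z}-\Phi(z)$. Then $|f'|\le1$, and $xf(x)$ is increasing and bounded by $1$ in absolute value \cite[Lemma~2.3]{CGS}. Thus $g(x)=xf(x)-\mathbf 1_{x\le z}$ is increasing, $|g|\le2$, and $|f'(x)-f'(y)|\le|g(x)-g(y)|$. By \eqref{cov},
$$\Prob(X\le z)-\Phi(z)=\E[f'(X)(1-T)]+\frac12\sum_j\E\Big[\wt D_j\int_{-D_j}^0\big(f'(X)-f'(X+t)\big)\,dt\Big].$$
The inner integral is at most $D_j(g(X)-g(X-D_j))$ in absolute value. By the interchange,
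$$\frac12\sum_j\E\big[|\wt D_j|D_j(g(X)-g(X-D_j))\big]=\E[T^*g(X)].$$
Hence $d_K(X)\le\sqrt{\var T}+2\sqrt{\var T^*}$.

Resampling the pair $(Y_l,Y_l')$ changes each of $D_j$ and $\wt D_j$ by at most $2b_{jl}$ in $L^4$. It therefore changes $T$ and $T^*$ by at most $4\sum_ja_jb_{jl}$ in $L^2$. The Efron--Stein inequality completes the proof.
\end{proof}

\subsection{Stability of the zero set}
Choose a maximal set $x_1,\dots,x_n\in M$ with $d_{ij}:=d(x_i,x_j)\ge1$ for $i\ne j$. Choose a Borel partition $\{Q_i\}$ of $M$ with $B(x_i,\frac12)\subset Q_i\subset B(x_i,1)$. Let $\{\psi_i\}$ be a smooth partition of unity with $\operatorname{supp}\psi_i\subset B(x_i,2)$ and $|\nabla\psi_i|\le C$. Put $B_i=B(x_i,3)$. For every $\ep>0$ and $x\in M$ we have $\sum_ie^{-\ep d(x,x_i)}\le C_\ep$.

In this section $|D\chi_A|$ denotes the perimeter measure of $A$ for the metric $\om_N$, so that $|D\chi_A|(M)=N^{m-1/2}\per(A)$. Put $\beta=1-\frac1{2m}$ and
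$$p_i(A)=|D\chi_A|(B_i)+V(A\cap B_i)^\beta.$$

\begin{lem}\label{stable}
Let $(s_l,s_l')$, $1\le l\le k$, be independent pairs of standard Gaussian vectors of $H_N$, with $\E|s_l-s_l'|^2\le\eta^2$ at each point of $B_i$. Let $\mu$ and $\mu'$ be the measures defined by $(s_l)$ and $(s_l')$. Then for every set $A$ of finite perimeter,
$$\|\mu(\psi_i\chi_A)-\mu'(\psi_i\chi_A)\|_{L^4}\le C\eta^{1/32}p_i(A)^{1/4}.$$
\end{lem}

\begin{proof}
We may assume that $0<\eta\le C$. The inequality $\log(1+t)\le\sqrt t$ gives
$$\big|\log|s_l|-\log|s_l'|\big|\le|s_l-s_l'|^{1/2}\big(|s_l|^{-1/2}+|s_l'|^{-1/2}\big).$$
By the Cauchy--Schwarz inequality, the left side has expectation at most $C\eta^{1/2}$ at each point of $B_i$.

Let $\varphi$ be smooth and supported in $B_i$. We replace $s_l$ by $s_l'$ one index at a time, and apply \eqref{PL} on the zero set $Y$ of the other $k-1$ sections. (A similar telescoping is used in \cite{Gu} to study conditioned sections.) The set $Y$ is independent of $(s_l,s_l')$, and its expected volume measure is at most $C\,dV$. Hence
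$$\E|\mu(\varphi)-\mu'(\varphi)|\le C\eta^{1/2}\|\nabla^2\varphi\|_{L^1(dV)}.$$

Put $g=\psi_i\chi_A$, $p=p_i(A)$ and $\Delta=\mu(g)-\mu'(g)$. The total variation of $g$ is at most $Cp$. Mollifying in scaled coordinates at scale $c\eta^{1/4}$, we obtain a smooth $\varphi$ supported in $B_i$ with
$$\|g-\varphi\|_{L^1}\le C\eta^{1/4}p,\qquad\|\nabla^2\varphi\|_{L^1}\le C\eta^{-1/4}p.$$
Since $\E\mu\le C\,dV$, it follows that $\E|\Delta|\le C\eta^{1/4}p$. On the other hand, H\"older's inequality and Lemma \ref{moments} give
$$\E\,\mu(g)^7\le\E\big[\mu(g)^\beta\mu(B_i)^{7-\beta}\big]\le C\big(\E\mu(g)\big)^\beta\le Cp.$$
Therefore $\E|\Delta|^4\le(\E|\Delta|)^{1/2}(\E|\Delta|^7)^{1/2}\le C\eta^{1/8}p$.
\end{proof}

\subsection{Completion of the proof}
The Toeplitz operators $T_j=\Pi_N\chi_{Q_j}\Pi_N$ are nonnegative, and their sum is the identity of $H_N$. Let $Y_1,\dots,Y_n$ be independent, where $Y_j$ consists of $k$ independent centered complex Gaussian sections with covariance $T_j$. We may then take $(s_1,\dots,s_k)=\sum_jY_j$, and we apply Lemma \ref{stein} to $X=\mu(U)$.

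For $x\in B_i$, each component of $Y_j(x)$ has variance
$$\int_{Q_j}|\Pi_N(x,y)|^2\,dV(y)\le Ce^{-2cd_{ij}},$$
by (S2). So Lemma \ref{stable} provides a constant $b>0$ such that
\begin{equation}\label{first}
\|\Delta_j\mu(\psi_i\chi_A)\|_{L^4}\le Ce^{-bd_{ij}}p_i(A)^{1/4}.
\end{equation}
A second difference $\Delta_l\Delta_j$ can be bounded by two first differences in either index. Since $\max(d_{ij},d_{il})\ge\frac12d_{ij}+\frac14d_{jl}$, we get, for $l\ne j$,
\begin{equation}\label{second}
\|\Delta_l\Delta_j\mu(\psi_i\chi_A)\|_{L^4}\le Ce^{-bd_{ij}/2}\,e^{-bd_{jl}/4}\,p_i(A)^{1/4}.
\end{equation}

Let $A_j$ be one of the sets $U$ and $M\sm U$ that occupies at most half the volume of $B_j$. We claim that
\begin{equation}\label{iso}
p_i(A_j)\le C\,|D\chi_U|\big(B(x_j,d_{ij}+3)\big).
\end{equation}
If $A_j$ occupies at most half of $B_i$, this follows from the relative isoperimetric inequality in $B_i$. Otherwise, by continuity, there is a point $y$ on a minimizing geodesic from $x_j$ to $x_i$ such that $A_j$ occupies exactly half of $B(y,3)$. Then $|D\chi_U|(B(y,3))\ge c$, whereas $V(A_j\cap B_i)^\beta\le C$. This proves \eqref{iso}.

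Put $w_j=\int e^{-b\,d(x_j,y)}\,d|D\chi_U|(y)$. Then
$$p_i(A_j)\le Ce^{bd_{ij}}w_j,\qquad\sum_jw_j\le CN^{m-1/2}\per(U).$$
Because $\mu(M)$ is constant, $X$ differs from $\pm\sum_i\mu(\psi_i\chi_{A_j})$ by a constant. Summing \eqref{first} and \eqref{second} over $i$, with $A=A_j$, gives
$$a_j\le Cw_j^{1/4},\qquad b_{jl}\le Ce^{-bd_{jl}/4}w_j^{1/4}.$$
By Schur's test, $\sum_l(\sum_ja_jb_{jl})^2\le C\sum_jw_j$. Lemma \ref{stein} now yields
$$d_K(\mu(U))\le C\,\frac{\big(N^{m-1/2}\per(U)\big)^{1/2}}{\var\mu(U)},$$
with $C$ independent of $U$. By Theorem \ref{volume}, $\var\mu(U)\sim\nu_{mk}N^{m-1/2}\per(U)$, and the upper bound in Theorem \ref{BE} follows.

For the lower bound, let $X$ be integer-valued with variance $\sigma^2>0$. By Chebyshev's inequality, some set of at most $4\sigma+1$ integers has probability at least $\frac34$. The distribution function of $X$ thus has a jump of size at least $\frac3{4(4\sigma+1)}$, and so
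\begin{equation}\label{atom}
d_K(X)\ge\frac3{8(4\sigma+1)}.
\end{equation}
Together with Theorem \ref{number}, this completes the proof.\qed

\section{Asymptotic normality for arbitrary sets: Proof of Theorem \ref{AN}}\label{s-AN}

In this section $k=m$, so $\mu$ is the counting measure of the zeros. We fix an integer $p\ge2$. Constants may now depend on $p$, and $N\ge N_p$. We shall prove:

\begin{prop}\label{cumulant}
For all $N\ge N_p$ and all Borel sets $U$, the $p$-th cumulant of $\ncal^U_N$ is at most $C_p\var(\ncal^U_N)$ in absolute value.
\end{prop}

Theorem \ref{AN} follows from this. Indeed, $\sigma_N^2=\var(\ncal_N^{U_N})$ is positive for large $N$, by Theorem \ref{uniform} and Lemma \ref{flow}(ii). If $\sigma_N\to\infty$, the normalized cumulants of each order $p\ge3$ are $O(\sigma_N^{2-p})$, and the method of moments gives convergence to the Gaussian. Conversely, convergence to the Gaussian implies $d_K\to0$, which forces $\sigma_N\to\infty$ by \eqref{atom}. The last assertion of the theorem follows from Theorem \ref{number}.

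\subsection{Jets at distant points}
For a finite set $S\subset M$, let $E_S\subset H_N$ be the orthogonal complement of the space of sections whose $1$-jets vanish on $S$. The point of the next lemma is that the points of $S$ may be arbitrarily close to one another.

\begin{lem}\label{angle}
Let $S,S'\subset M$ have at most $p$ points each. Then $H_N$ surjects onto the $1$-jets at $S$, and
$$|\langle f,f'\rangle|\le Ce^{-c\,d(S,S')}\|f\|\,\|f'\|\qquad(f\in E_S,\ f'\in E_{S'}).$$
\end{lem}

\begin{proof}
Fix a smooth function $\vartheta\le0$ on $(0,\infty)$ with $\vartheta(t)=\log t$ for $t\le\frac12$ and $\vartheta(t)=0$ for $t\ge1$. Let $u^x$ be the scaled coordinates at $x$, and put
$$\Psi=(m+1)\sum_{x\in S}\vartheta\big(|u^x|^2/R^2\big).$$
Then $i\ddbar\Psi\ge-C_0\,pR^{-2}\om_N$, with $C_0$ independent of $p$ and $R$ for large $N$. We fix $R=R(p)$ so large that $i\Theta_{h^N}+\mathrm{Ric}+i\ddbar\Psi\ge\om_N$ for $N\ge N_p$. By the H\"ormander--Demailly theorem \cite{De}, every $\dbar$-closed $L^N$-valued $(0,1)$-form $\eta$ with $\int|\eta|^2e^{-\Psi}dV<\infty$ can be written as $\eta=\dbar g$, where
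$$\int|g|^2e^{-\Psi}\,dV\le C\int|\eta|^2e^{-\Psi}\,dV.$$
If $\eta=0$ near $S$, then $g$ is holomorphic near $S$. Its $1$-jets then vanish on $S$, because $e^{-\Psi}\ge c|u^x|^{-2m-2}$ near each $x\in S$. Taking $\eta$ to be $\dbar$ of a section that is holomorphic near $S$ and has prescribed jets, we obtain surjectivity.

Let $S_r$ denote the $r$-neighborhood of $S$. Choose a cutoff $\chi$ equal to $1$ on $S_{2R}$ and supported in $S_{3R}$, with $|\nabla\chi|\le C$. For $s\in H_N$, take $\eta=s\,\dbar\chi$. We have $\Psi=0$ on the support of $\eta$, and $\Psi\le0$ everywhere. So $\tilde s=\chi s-g\in H_N$ has the same $1$-jets as $s$ on $S$, and $\|\tilde s\|\le C\|s\|_{L^2(S_{3R})}$. For $f\in E_S$, it follows that
$$|\langle s,f\rangle|=|\langle\tilde s,f\rangle|\le C\|f\|\,\|s\|_{L^2(S_{3R})}.$$
By the Hahn--Banach theorem, $f=\Pi_N\varphi$ for some $\varphi$ supported in $S_{3R}$ with $\|\varphi\|\le C\|f\|$. Likewise $f'=\Pi_N\varphi'$, with $\varphi'$ supported in $S'_{3R}$. Then $\langle f,f'\rangle=\langle\Pi_N\varphi,\varphi'\rangle$, and the estimate follows from (S2).
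\end{proof}

\subsection{Clustering}
Let $\rho(S)$ be the $|S|$-point correlation function of the zeros with respect to $dV$. Let $\Gamma$ be the covariance matrix, in unitary frames, of the jets $(s(x),\nabla s(x))_{x\in S}$ of one section. It is nonsingular by Lemma \ref{angle}; let $\gamma_\Gamma$ be the corresponding Gaussian density. The Kac--Rice formula (see \cite{BSZ}) states that
\begin{equation}\label{KR}
\rho(S)=\int\prod_{x\in S}\big|\det\big(\zeta_1(x),\dots,\zeta_m(x)\big)\big|^2\ \prod_{l=1}^m\gamma_\Gamma(0,\zeta_l)\,d\zeta_l,\qquad\zeta_l\in(\C^m)^S.
\end{equation}

\begin{lem}\label{cluster}
There is an $r_p>0$ such that if $|S|+|S'|\le p$ and $d(S,S')\ge r_p$, then
$$|\rho(S\cup S')-\rho(S)\rho(S')|\le Ce^{-c\,d(S,S')}\rho(S)\rho(S').$$
\end{lem}

\begin{proof}
The matrix $\Gamma$ for $S\cup S'$ is the Gram matrix of a basis of $E_S$ followed by a basis of $E_{S'}$. Let $\Gamma_0$ be its block diagonal part. By Lemma \ref{angle},
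$$(1-\ep)\Gamma_0\le\Gamma\le(1+\ep)\Gamma_0,\qquad\ep=Ce^{-c\,d(S,S')},$$
and $\ep\le\frac12$ if $r_p$ is large. With $\ell$ the size of $\Gamma$, we therefore have the pointwise bounds
$$\Big(\frac{1-\ep}{1+\ep}\Big)^\ell\gamma_{(1-\ep)\Gamma_0}\le\gamma_\Gamma\le\Big(\frac{1+\ep}{1-\ep}\Big)^\ell\gamma_{(1+\ep)\Gamma_0}.$$
The integrand in \eqref{KR} is nonnegative, and the integral is unchanged when $\Gamma$ is multiplied by a positive constant. For $\Gamma_0$ it equals $\rho(S)\rho(S')$. The lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{cumulant}}
For $I\subset\{1,\dots,p\}$, let $\mathsf M_I=\E\,\mu^{\otimes I}$ be the moment measure on $M^I$. The cumulant measure on $M^p$ is
$$\mathsf C=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\ \mathsf M_{\mathcal P},\qquad\mathsf M_{\mathcal P}=\bigotimes_{I\in\mathcal P}\mathsf M_I,$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,p\}$. We first show that
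\begin{equation}\label{Cbound}
|\mathsf C|\le Ce^{-c\diam\{y_1,\dots,y_p\}}\sum_{\mathcal P}\mathsf M_{\mathcal P}
\end{equation}
as measures in $(y_1,\dots,y_p)$, where the diameter is taken with respect to $d$.

This is trivial where the diameter is at most $pr_p$. Any other configuration splits into two groups, indexed by $J$ and $J'$, at a distance $r\ge\diam/p$ from each other. Each $\mathsf M_I$ is a sum of correlation functions carried by the partial diagonals. So on the region where a given splitting is used, Lemma \ref{cluster} gives
$$\mathsf M_I=\big(1+O(e^{-cr})\big)\,\mathsf M_{I\cap J}\otimes\mathsf M_{I\cap J'}.$$
If every $\mathsf M_I$ is replaced by $\mathsf M_{I\cap J}\otimes\mathsf M_{I\cap J'}$, the sum defining $\mathsf C$ vanishes, since it is then a joint cumulant of two independent families. This proves \eqref{Cbound}.

Next let $A$ be a Borel set, and let $\Xi$ be a product of at most $p$ of the variables $\mu(Q_i)$, with $Q_i$ as in \S\ref{s-BE}. Write $\mathbf s=(s_1,\dots,s_m)$. The Kac--Rice formula with a weight gives
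\begin{equation}\label{palm}
\E[\mu(A)\,\Xi]=\int_A\frac{\E\big[\,|\det\nabla\mathbf s(x)|^2\,\Xi\ \big|\ \mathbf s(x)=0\big]}{(\pi\,\Pi_N(x,x))^m}\,dV(x)\le C\,V(A).
\end{equation}
The inequality follows from H\"older's inequality and the conditioned case of Lemma \ref{moments}. Here we also use that $\nabla s_l(x)$ has bounded variance, by (S1) and Cauchy's estimates.

Because $\mu(M)$ is constant, the $p$-th cumulant of $\mu(U)$ is
$$\mathsf C(U^p)=-\mathsf C\big((M\sm U)\times U^{p-1}\big).$$
Put $v_i=V(Q_i\cap U)$ and $v_i'=V(Q_i\sm U)$. By \eqref{palm} and Lemma \ref{moments},
$$\mathsf M_{\mathcal P}\big((Q_i\sm U)\times(Q_j\cap U)\times Q_{i_3}\times\dots\times Q_{i_p}\big)\le C\min(v_i',v_j).$$
Since $v_j+v_j'\ge c$, we have $\min(v_i',v_j)\le C(v_i'v_j+v_j'v_j)$. We now apply \eqref{Cbound} and sum over $i_3,\dots,i_p$. For some $\ep=\ep(p)>0$, this gives
$$|\mathsf C(U^p)|\le C\sum_{i,j}e^{-\ep d_{ij}}\big(v_i'v_j+v_j'v_j\big)\le C\int_{M\sm U}\int_Ue^{-\ep d(x,y)}\,dV\,dV.$$
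By \eqref{expo} and the lower bound in Theorem \ref{uniform}, the right side is at most $C\var(\ncal_N^U)$. This proves Proposition \ref{cumulant}, and with it Theorem \ref{AN}.\qed

\end{document}
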